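\documentclass[12pt]{amsart}
\usepackage{amsfonts,latexsym,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}

\newtheorem*{thmI}{Theorem I}
\newtheorem*{thmII}{Theorem II}
\newtheorem*{thmIII}{Theorem III}

{\theoremstyle{definition} \newtheorem{defin}[theorem]{Definition}}
{\theoremstyle{remark} \newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}}

\newcommand{\Cbb}{{\mathbb{C}}}
\newcommand{\Pbb}{{\mathbb{P}}}
\newcommand{\Zbb}{{\mathbb{Z}}}
\newcommand{\cA}{{\mathscr A}}
\newcommand{\cE}{{\mathscr E}}
\newcommand{\cF}{{\mathscr F}}
\newcommand{\cI}{{\mathscr I}}
\newcommand{\cJ}{{\mathscr J}}
\newcommand{\cL}{{\mathscr L}}
\newcommand{\cO}{{\mathscr O}}
\newcommand{\cS}{{\mathscr S}}
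\newcommand{\cQ}{{\mathscr Q}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\csm}{{c_{\operatorname{SM}}}}
\newcommand{\cFu}{{c_{\operatorname{F}}}}
\newcommand{\qede}{\hfill$\lrcorner$}

\title{A moving lemma for splayed intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that any two algebraic cycles on a nonsingular complex projective variety can
be moved until they are {\em splayed,\/} that is, defined in separate sets of analytic
coordinates at every common point. This holds with rational coefficients in general, and
with integer coefficients in an explicit range, which includes all varieties of dimension
at most~$29$. We determine exactly which subschemes satisfy the theorems of Bertini and
Kleiman for splayedness. We also answer a question of Aluffi and Faber by showing that
splayed subschemes, even nonsingular ones, need not be strongly splayed.
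\end{abstract}

\maketitle


\section{Introduction}
\subsection{}
Let $\alpha$, $\beta$ be rational equivalence classes on a nonsingular complex projective
variety~$V$. By Chow's moving lemma (\cite{Rob}) they have representatives which intersect
properly, and the intersection may be made transversal at its generic points. This says
nothing about the special points of the intersection, where the cycles may be singular.
One would like the cycles to be `transversal' at those points too.

The strongest reasonable meaning of this word is {\em splayedness\/} (\cite{Fab},
\cite{AF13}, \cite{AF15}). Subschemes $X$, $Y$ of $V$ are splayed if each point of
$X\cap Y$ has analytic coordinates $(x_1,\dots,x_r,y_1,\dots,y_s)$ in which the ideal of
$X$ has generators involving only the $x_i$, and the ideal of $Y$ has generators involving
only the $y_j$. Then $X\cap Y$ is locally a Cartesian product, and its characteristic
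classes are determined by those of $X$ and~$Y$:
\begin{equation}\label{eq:product}
c(X)\cdot c(Y)=c(TV)\cap c(X\cap Y)\quad.
\end{equation}
Aluffi and Faber (\cite{AF15}) proved~\eqref{eq:product} for the Chern--Fulton class
$\cFu$ and, under a stronger hypothesis, for the Chern--Schwartz--MacPherson class $\csm$.
Sch\"urmann (\cite{Sch}) then proved the $\csm$ formula for all splayed pairs, and indeed
under a weaker microlocal condition.

In~\cite{AF15} the problem is raised of finding general position theorems, in the style
of Bertini and Kleiman, for conditions such as splayedness. The difficulty pointed out
there is that singularities have moduli.

\begin{example}[{cf.~\cite[\S1.3]{AF15}}]\label{ex:four}
The planes $z=t$ cut the surface $xy(x+y)(x+yz)=0$ in four concurrent lines, whose
cross-ratio varies with $t$. So the surface is not a cylinder at any point of the
$z$-axis, and it is not splayed with any surface meeting that axis.
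\qede\end{example}

Our main result is that this obstruction can be overcome by rational equivalence.

\begin{thmI}
Let $V$ be a nonsingular projective variety, and let $\alpha\in A^cV$, $\beta\in A^{c'}V$,
with $c,c'\ge 1$. Let $e=\dim V-c-c'$ be the dimension of $\alpha\cdot\beta$, and set
\[
\mu(k)=\begin{cases} 1 & \text{if $e<6k+8$,}\\ (k-1)! & \text{otherwise.}\end{cases}
\]
Then there are subvarieties $X_i$, $Y_j$ of codimension $c$, resp.~$c'$, and integers
$a_i$, $b_j$, such that
\[
\mu(c)\,\alpha=\sum_i a_i[X_i]\quad,\quad \mu(c')\,\beta=\sum_j b_j[Y_j]\quad,
\]
and every $X_i$ is splayed with every $Y_j$.
\end{thmI}

With rational coefficients, therefore, any two cycles can be made splayed. No
denominators occur if $e\le 25$, or if $c,c'\le 2$; and none occur for any pair of classes
if $\dim V\le 29$. In each of these cases
\[
\alpha\cdot\beta=\sum_{i,j}a_ib_j\,[X_i\cap Y_j]\quad,
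\]
where the schemes $X_i\cap Y_j$ are reduced, are locally products, and
satisfy~\eqref{eq:product}. We have not been able to decide whether the factorials are
needed outside the range $e<6k+8$, so the integral moving lemma in full generality is
left open.

Theorem~I cannot be obtained by smoothing the cycles. Koll\'ar and Voisin (\cite{KV}),
improving on Hironaka (\cite{Hir}), proved that cycles of dimension less than
$\frac12\dim V$ are combinations of nonsingular subvarieties. But if $e\ge 0$ then one of
$\alpha$, $\beta$ lies outside this range, and there smoothing may be impossible
(\cite{HRT}). Instead, we find representatives whose singularities have no moduli along
the intersection. With the factorials, these are the degeneracy loci used by Kleiman
in~\cite{Kle69}. The integral case takes more work. We push forward complete intersections
by a morphism which is smooth outside a set of arbitrarily large codimension
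(Lemma~\ref{lem:tower}), and we control the vector fields tangent to their images. The
number $6k+8$ comes from Mather's calculation of the `nice dimensions' (\cite{Mat71}).

\subsection{}
The absence of moduli is made precise by a notion due to K.~Saito (\cite[\S3]{Sai}). For a
subscheme $X\subseteq V$, let $\Theta_X$ be the sheaf of vector fields on $V$ which
preserve the ideal of $X$, and let $\Theta_X(p)\subseteq T_pV$ be the space of their
values at $p$. We say that $X$ is {\em holonomic\/} if for every $k$
\[
\dim\,\{p\in V : \dim\Theta_X(p)=k\}\le k\quad.
\]
Examples include varieties with isolated singularities, subspace arrangements, and
subschemes invariant under a group acting on $V$ with finitely many orbits, such as
Schubert varieties. This condition settles the Bertini and Kleiman problems for
splayedness itself.

\begin{thmII}
Let $X$ be a subscheme of a nonsingular projective variety $V$ of positive dimension.
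The following are equivalent:
\begin{itemize}
\item[(a)] $X$ is holonomic;
\item[(b)] $X$ is splayed with the general member of every base-point-free linear system
on $V$;
\item[(c)] $X$ is splayed with some nonsingular divisor in $|\cA^{\otimes d}|$, for some
very ample line bundle $\cA$ and some $d\ge 2$.
\end{itemize}
If a connected algebraic group $G$ acts transitively on $V$, they are also equivalent to
\begin{itemize}
\item[(d)] for every holonomic subscheme $Y$, the general translate $gY$ is splayed
with~$X$.
\end{itemize}
\end{thmII}

For instance, a subscheme of $\Pbb^n$ which is splayed with a single nonsingular quadric
is splayed with the general translate of every holonomic subscheme. The hypothesis
$d\ge 2$ cannot be dropped.

\begin{example}
Let $X\subseteq\Pbb^4$ be the cone over the closure in $\Pbb^3$ of the surface in
Example~\ref{ex:four}. It is splayed with every hyperplane missing the vertex. However,
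$\dim\Theta_X(p)=1$ at the general point of the plane lying over the $z$-axis, so $X$ is
not holonomic. By Theorem~II, it is splayed with no nonsingular hypersurface of degree
$\ge 2$.
\qede\end{example}

\subsection{}
The stronger hypothesis used in~\cite{AF15} for the $\csm$ class is the following. The
subschemes $X$, $Y$ are {\em strongly splayed\/} if $X=D'_1\cap\cdots\cap D'_r$ and
$Y=D''_1\cap\cdots\cap D''_s$ for hypersurfaces $D'_i$, $D''_j$ of $V$ such that, locally
analytically, all the $D'_i$ are defined in one set of coordinates and all the $D''_j$ in
a complementary set. Aluffi and Faber ask whether this follows from splayedness. We take
the intersections in the sense of schemes, and show that the answer is negative.

\begin{thmIII}
There is a nonsingular projective sixfold containing two nonsingular fourfolds which meet
transversally, and hence are splayed, but are not strongly splayed.
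\end{thmIII}

The obstruction is global, and comes from the second Chern class of the normal bundles.


\section{Proof of Theorem~I}

\subsection{Logarithmic vector fields}
We work over $\Cbb$. The ambient variety $V$ is nonsingular, of dimension $n$, and
subschemes are closed. The sheaf $\Theta_X$ is the kernel of the natural map
$TV\to\mathscr Hom(\cI_X,\cO_X)$. Thus it is coherent, and $\Theta_X(p)$ may be computed
with either algebraic or analytic vector fields.

The following fact is classical; see~\cite[\S3]{Sai} for hypersurfaces.

\begin{lemma}\label{lem:triv}
Let $k=\dim\Theta_X(p)$. There are analytic coordinates $(x_1,\dots,x_{n-k}$,
$t_1,\dots,t_k)$ at $p$ such that the ideal of $X$ is generated by functions of the $x_i$,
and $\Theta_X(p)$ is the common kernel of the $dx_i$.
\end{lemma}

\begin{proof}
We argue for analytic germs, by induction on $k$; the case $k=0$ is trivial. If $k>0$,
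choose coordinates in which a section of $\Theta_X$ is $\partial_t$. A column $h$ of
generators of the ideal satisfies $\partial_th=Ah$ for a holomorphic matrix $A$. Let $B$
solve $\partial_tB=-BA$, with $B|_{t=0}$ the identity. Then $Bh$ generates the ideal and
does not depend on $t$, so $X=X'\times\Cbb$ near $p$. Restricting vector fields to $t=0$
gives $\Theta_X(p)=\Theta_{X'}(p)\oplus\Cbb\,\partial_t$, and we apply the induction
hypothesis to $X'$.
\end{proof}

\begin{corol}\label{cor:crit}
Two subschemes $X$, $Y$ are splayed if and only if
\[
\Theta_X(p)+\Theta_Y(p)=T_pV\quad\text{for all $p\in X\cap Y$.}
\]
\end{corol}

\begin{proof}
If $X$ is defined in the coordinates $x_i$ and $Y$ in the $y_j$, then
$\partial_{y_j}\in\Theta_X$ and $\partial_{x_i}\in\Theta_Y$. Conversely, let $x_i$, $y_j$
be the functions given by Lemma~\ref{lem:triv} for $X$, resp.~$Y$. Their differentials are
bases of the annihilators of $\Theta_X(p)$, resp.~$\Theta_Y(p)$. These annihilators meet
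in $0$, so the $x_i$ and $y_j$ together are part of a coordinate system.
\end{proof}

For divisors, criteria of this kind are in~\cite{Fab} and~\cite{AF13}. The condition is
a case of Damon's `algebraic transversality' (\cite{Dam}).

\begin{defin}
Let $S$ be a nonsingular locally closed subvariety of $V$. We say that $X$ is
{\em transversal\/} to $S$ if $\Theta_X(p)+T_pS=T_pV$ for all $p\in S$. We say that $X$ is
holonomic {\em on\/} an open set $U$ if each of the locally closed sets
$U_k=\{p\in U:\dim\Theta_X(p)=k\}$ has dimension $\le k$.
\qede\end{defin}

\begin{remark}\label{rem:basic}
We will use four consequences of Lemma~\ref{lem:triv} and the definitions.

(i) If $X$ is holonomic on $U$, then $U_k$ is nonsingular and $T_pU_k=\Theta_X(p)$.
Indeed, near $p$ the set $U_k$ is invariant under translation in the $t_j$ and has
dimension $\le k$, so it is $\{x=0\}$. If $X\ne V$, then $X\cap U$ is the union of the
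$U_k$ with $k<n$. We call the components of these sets the {\em strata\/} of $X$ in $U$.

(ii) If every subvariety $C$ of $U$ satisfies $T_pC\subseteq\Theta_X(p)$ at its general
point, then $X$ is holonomic on $U$. (Apply this to the components of $\overline{U_k}$.)

(iii) If $X'$ is an irreducible component of $X$, then
$\Theta_X(p)\subseteq\Theta_{X'}(p)$, since the branches of a cylinder are cylinders. So
transversality, and the hypothesis of (ii), pass from $X$ to $X'$.

(iv) If $p\in X$, then $\dim\Theta_X(p)\le\dim X$. So if $X$ is transversal to $S$ and
$\dim X+\dim S<n$, then $X\cap S=\emptyset$.
\qede\end{remark}

{\em Reminder.\/} Suppose that a vector bundle on a nonsingular variety is generated by a
finite-dimensional space of sections, and let $\Omega$ be a locally closed subvariety of
its total space. For a general section $\sigma$ in this space, $\sigma^{-1}(\Omega)$ is
empty or has the same codimension as $\Omega$. If $\Omega$ is nonsingular, then $\sigma$
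is transversal to $\Omega$. This follows from generic smoothness, since the evaluation
map is smooth.

For the rest of this section $V$ is projective, $1\le c\le n$, and $\cS$ is a finite
collection of nonsingular locally closed subvarieties of $V$.

\subsection{Degeneracy loci}

\begin{prop}\label{prop:rational}
For every $\alpha\in A^cV$, the class $(c-1)!\,\alpha$ is an integer combination of
holonomic subvarieties of codimension $c$ which are transversal to all $S\in\cS$.
\end{prop}

\begin{proof}
We first reduce to Chern classes, as in~\cite{Kle69}. Let $\cO(1)$ be very ample, with
first Chern class $h$, and let $Z$ be a subvariety of codimension $c$. For every $b$, the
sheaf $\cO_Z(b)$ has $c_i=0$ for $0<i<c$, and $c_c=(-1)^{c-1}(c-1)!\,[Z]$
(\cite[Example~15.3.1]{Ful}). Every vector bundle is a subbundle of some
$\cO(a)^{\oplus N}$, so $[\cO_Z]=[\cE]-N[\cO(a)]$ in $K^0(V)$ for some $a$, $N$ and some
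vector bundle $\cE$. Hence
\[
c_c(\cE(b))=(-1)^{c-1}(c-1)!\,[Z]+\binom Nc(a+b)^c\,h^c\quad.
\]
Take $b\gg0$, and note that $h^c=c_c(\cO(1)^{\oplus c})$. It then suffices to represent
$c_c(\cF)$ in the required way, for $\cF$ globally generated of rank $N\ge c$.

Let $\varphi:\cO^{\oplus(N-c+1)}\to\cF$ be general. Its degeneracy scheme $D$ is empty or
of pure codimension $c$, and has class $c_c(\cF)$. Locally $\varphi$ is a map to a space
of matrices, and $D=\varphi^{-1}(\Delta)$, where $\Delta$ is the variety of non-injective
matrices. By the Reminder, the restriction of $\varphi$ to each $S\in\cS\cup\{V\}$ is
transversal to all loci of matrices of given rank.

Let $p\in S$ and let $\Omega$ be the rank locus through $\varphi(p)$. This is an orbit of
a group preserving $\Delta$, so $T_{\varphi(p)}\Omega\subseteq\Theta_\Delta(\varphi(p))$.
Let $x=(x_i)$ be the functions given by Lemma~\ref{lem:triv} for $\Delta$ at $\varphi(p)$.
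Then $x\circ\varphi|_S$ is a submersion at $p$, and $D$ is defined by functions of
$x\circ\varphi$. Therefore
\[
\Theta_D(p)\supseteq\ker d(x\circ\varphi)\supseteq d\varphi^{-1}(T_{\varphi(p)}\Omega)
\quad,\quad \ker d(x\circ\varphi)+T_pS=T_pV\quad.
\]
So $D$ is transversal to $S$. On any subvariety $C$ the rank of $\varphi$ is generically
constant, so the inclusions above (for $S=V$) give $T_pC\subseteq\Theta_D(p)$ at the
general point of $C$. We conclude by Remark~\ref{rem:basic}~(ii) and~(iii).
\end{proof}

\subsection{A tower of blow-ups}
To avoid the factorial we need other representatives. We will use images of complete
intersections.

\begin{lemma}\label{lem:tower}
Let $Z_0\subseteq V$ be a subvariety of dimension $d$, and let $k\ge1$. There are a
nonsingular projective variety $W$ of dimension $d+kn$, a morphism $g:W\to V$, and a
closed subset $B\subseteq W$ of codimension $k$, such that
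\begin{itemize}
\item $g$ is smooth on $W\smallsetminus B$;
\item $[Z_0]=g_*\gamma$, where $\gamma$ is, up to sign, a product of $kn$ divisor classes.
\end{itemize}
\end{lemma}

\begin{proof}
Let $W_0$ be a projective resolution of $Z_0$, with its map $g_0$ to $V$. Set $B_0=W_0$
and $\gamma_0=[W_0]$. These data satisfy the statement for $k=0$. Given
$(W_k,g_k,B_k,\gamma_k)$, let $W_{k+1}$ be the blow-up of $W_k\times V$ along the graph
$\Gamma$ of $g_k$. Let $E$ be the exceptional divisor, and let $\pi:W_{k+1}\to W_k$ and
$g_{k+1}:W_{k+1}\to V$ be the projections. Set
\[
B_{k+1}=E\cap\pi^{-1}(B_k)\quad,\quad \gamma_{k+1}=(-1)^{n-1}E^n\cdot\pi^*\gamma_k\quad.
\]
Since $E$ is a $\Pbb^{n-1}$-bundle over $W_k$, the set $B_{k+1}$ has codimension $k+1$.
The class $(-1)^{n-1}E^n$ pushes forward to $[\Gamma]$, so
$g_{k+1*}\gamma_{k+1}=g_{k*}\gamma_k$ by the projection formula.

Away from $E$, the map $g_{k+1}$ is a restriction of the projection $W_k\times V\to V$,
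hence is smooth. Over $W_k\smallsetminus B_k$, the map $g_k\times\mathrm{id}_V$ is smooth
and $\Gamma$ is the inverse image of the diagonal $\Delta\subseteq V\times V$. Blowing up
commutes with flat base change, so on $\pi^{-1}(W_k\smallsetminus B_k)$ the map $g_{k+1}$
is a smooth morphism to $B\ell_\Delta(V\times V)$ followed by the second projection.
The latter is smooth, being locally analytically a trivial family of blow-ups of a point.
Thus $g_{k+1}$ is smooth outside $B_{k+1}$.
\end{proof}

\begin{remark}
The blow-up of a graph is borrowed from Koll\'ar and Voisin (\cite{KV}), who use it in
writing cycles as {\em flat\/} push-forwards of products of divisors. Repeating a
construction so as to shrink a bad locus one dimension at a time is the mechanism of
Chow's moving lemma (\cite{Rob}).
\qede\end{remark}

\subsection{Images of complete intersections}
Let $\cO=\Cbb\{z_1,\dots,z_m\}$, with maximal ideal $\fm$, and let
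$J^r(m,N)=(\fm/\fm^{r+1})^{\oplus N}$. The {\em contact group\/} acts on this space by
changes of the coordinates $z_j$ and by multiplication by invertible $N\times N$ matrices
of functions. If $h\in\fm^{\oplus N}$ and $I_h$ is the ideal generated by its entries,
then the tangent space to the orbit of the jet of $h$ is the image of
\begin{equation}\label{eq:orbit}
I_h\,\cO^{\oplus N}+\sum_j\fm\,\frac{\partial h}{\partial z_j}\quad.
\end{equation}
We need one result from singularity theory.

\begin{theorem}[Mather \cite{Mat71}; see also \cite{Mat73} for the complex setting]
\label{thm:mather}
Let $m\ge4$, $c\ge1$, $r\ge1$. There is a Zariski closed invariant subset
$\Pi\subseteq J^r(m,m+c)$, of codimension at least $6c+8$, whose complement is a finite
union of orbits of the contact group.
\end{theorem}

In Mather's notation, $\sigma(m,m+c)$ equals $6c+8$ for $c\ge4$ and $6c+9$ for $c\le3$.
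Our use of jets below is modeled on his study of generic projections in~\cite{Mat73}.

\begin{prop}\label{prop:integral}
Every $\alpha\in A^cV$ is an integer combination of subvarieties of codimension $c$, each
of which is
\begin{itemize}
\item transversal to all $S\in\cS$ with $\dim S<7c+8$, and
\item holonomic on the complement of a closed subset of dimension $\le n-7c-8$.
\end{itemize}
\end{prop}

Here and below, a set of negative dimension is empty.

\begin{proof}
We may assume that $\alpha$ is the class of a subvariety of dimension $d=n-c$. Apply
Lemma~\ref{lem:tower} with $k=n+5$, and put
\[
W^\circ=W\smallsetminus B\quad,\quad m=\dim W-n\quad,\quad N=kn=m+c\quad.
\]
Then $m\ge4$ and $\dim B<N$. Every divisor class on $W$ is the difference of the classes
of two line bundles whose sections realize arbitrary $n$-jets at any $n+1$ distinct
points: add a high multiple of a very ample class. By multilinearity we may thus assume
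that $\alpha=g_*c_N(\cE)$, where $\cE$ is a direct sum of $N$ line bundles with this
property.

Let $s$ be a general section of $\cE$. Its zero scheme $Z$ is nonsingular of
dimension~$d$, and is contained in $W^\circ$ since $\dim B<N$. Let $f=g|_Z$, and let
$X=f(Z)$, with its reduced structure. Then $\alpha=f_*[Z]$ is a combination of the
$d$-dimensional components of $X$. By Remark~\ref{rem:basic}~(iii) it is enough to
study $\Theta_X$.

Let $\cQ$ be the cokernel of $df:TZ\to f^*TV$. Since $g$ is smooth along $Z$ and
$\cE|_Z$ is the normal bundle of $Z$,
\[
\cQ\cong TW|_Z\big/(TZ+T_{W/V}|_Z)\cong\cE|_Z\big/ds(T_{W/V}|_Z)\quad.
\]
For $w\in Z$ and $v=f(w)$, let $Q_w=\cQ_w/\fm_v\cQ_w$ (with analytic stalks), and let
$\kappa_w:T_vV\to Q_w$ be the natural map. Choose analytic coordinates $(u,z)$ centered at
$w$ with $g(u,z)=u$, trivialize $\cE$, and put $h(z)=s(0,z)$. Then
\begin{equation}\label{eq:Q}
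Q_w=\cO^{\oplus N}\Big/\Big(I_h\,\cO^{\oplus N}
+\sum_j\cO\,\frac{\partial h}{\partial z_j}\Big)
\quad,\quad
\kappa_w(\partial_{u_i})=\frac{\partial s}{\partial u_i}(0,z)\quad.
\end{equation}
Note that $Q_w\ne0$, because $N>m$.

\begin{claim}\label{cla:lift}
Assume that $f^{-1}(v)$ is finite and that
$\kappa=(\kappa_w):T_vV\to\bigoplus_{w\in f^{-1}(v)}Q_w$ is surjective. Then
$\ker\kappa\subseteq\Theta_X(v)$.
\end{claim}

Indeed, $f$ is proper, hence finite over a neighborhood of $v$. There $f_*\cQ$ is
coherent, and $\kappa$ is the fiber at $v$ of the map of sheaves $TV\to f_*\cQ$. By
Nakayama's lemma this map is surjective near $v$. By right exactness of the tensor
product, every vector in $\ker\kappa$ is then the value of a local vector field $\theta$
mapping to $0$ in $f_*\cQ$. This means that $\theta\circ f=df(\eta)$ for a vector field
$\eta$ defined near $f^{-1}(v)$. If a function $a$ vanishes on $X$, then
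$(\theta a)\circ f=\eta(a\circ f)=0$. So $\theta\in\Theta_X$, and the claim is proved.

Next we use the generality of $s$. Let $\cJ$ be the bundle on $W^\circ$ of $n$-jets of
sections of $\cE$ along the fibers of $g$. Its fiber is $(\cO/\fm^{n+1})^{\oplus N}$. An
invariant locally closed subset of $J^n(m,N)$ determines a locally trivial subfibration of
$\cJ$, whose codimension is larger by $N$. Call $w\in Z$ {\em exceptional\/} if the jet of
$s$ at $w$ lies in the set $\Pi$ of Theorem~\ref{thm:mather}. The exceptional points form
a closed subset of $Z$. By the Reminder, those lying over $S\in\cS\cup\{V\}$ form a set of
dimension at most
\begin{equation}\label{eq:exceptional}
(\dim S+m)-(N+6c+8)=\dim S-7c-8\quad.
\end{equation}

For $S\in\cS\cup\{V\}$ and $1\le q\le n+1$, let $M_{S,q}$ be the set of $q$-tuples of
distinct points of $W^\circ$ lying over a common point of $S$. It is smooth over $S$. The
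jets of $s$ at the $q$ points give a section of the sum of the $q$ pull-backs of $\cJ$ to
$M_{S,q}$. By the choice of $\cE$, such sections generate this bundle. So for general $s$
the section is transversal to each of the finitely many subfibrations with fiber
$\Omega=\Omega_1\times\cdots\times\Omega_q$, where the $\Omega_i$ are orbits outside
$\Pi$. Let $M_{S,\Omega}\subseteq M_{S,q}$ be the inverse image of this subfibration.

\begin{claim}\label{cla:jets}
Let $(w_1,\dots,w_q)\in M_{S,\Omega}$ lie over $v$. Then
$(\kappa_{w_i}):T_vS\to\bigoplus_iQ_{w_i}$ is surjective, and the tangent space to
$M_{S,\Omega}$ projects into its kernel.
\end{claim}

To see this, use coordinates $(u,z^{(1)},\dots,z^{(q)})$ on $M_{S,q}$, with $u\in S$. The
$i$-th component of our section is $s(u,z^{(i)}+z)$ modulo $\fm^{n+1}$. With notation as
in~\eqref{eq:Q} for $w_i$, its derivatives in the variables $z^{(i)}$ are the
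$\partial h/\partial z_j$, and the other components do not depend on these variables.
Compare~\eqref{eq:orbit} and~\eqref{eq:Q}: the normal space to the subfibration, modulo all
these derivatives, is $\bigoplus_iQ_{w_i}/\fm^{n+1}Q_{w_i}$, and the derivative along $S$
is induced by $(\kappa_{w_i})$. This gives both assertions with $Q_{w_i}/\fm^{n+1}Q_{w_i}$
in place of $Q_{w_i}$. In particular each of these quotients has dimension $\le n$. Hence
$\fm^jQ_{w_i}=\fm^{j+1}Q_{w_i}$ for some $j\le n$, so $\fm^nQ_{w_i}=0$ by Nakayama's
lemma. The claim follows.

Now let $v\in S\cap X$, and suppose that no point over $v$ is exceptional. Since
$Q_w\ne0$ for all $w$, Claim~\ref{cla:jets} shows that $f^{-1}(v)$ cannot contain $n+1$
distinct points. We may therefore apply that claim to the whole fiber, and we find that
$\kappa$ is surjective on $T_vS$. By Claim~\ref{cla:lift},
\begin{equation}\label{eq:conclusion}
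\ker\kappa\subseteq\Theta_X(v)\quad,\quad \Theta_X(v)+T_vS=T_vV\quad.
\end{equation}
If $\dim S<7c+8$, then by~\eqref{eq:exceptional} there are no exceptional points over $S$.
So $X$ is transversal to $S$, as required.

Finally, let $\Sigma\subseteq V$ be the image of the exceptional set. It is closed, of
dimension $\le n-7c-8$. We check the hypothesis of Remark~\ref{rem:basic}~(ii) on
$V\smallsetminus\Sigma$. It is trivial for subvarieties not contained in $X$, so let
$C\subseteq X\smallsetminus\Sigma$. Let $q\le n$ be the number of points of $f^{-1}(v)$ for
general $v\in C$. For some $\Omega=\Omega_1\times\cdots\times\Omega_q$, a subvariety of
$M_{V,\Omega}$ maps dominantly to $C$. Its general point lists the whole fiber $f^{-1}(v)$,
and its tangent space there surjects onto $T_vC$ by generic smoothness. So
$T_vC\subseteq\ker\kappa\subseteq\Theta_X(v)$, by Claim~\ref{cla:jets}
and~\eqref{eq:conclusion}.
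\end{proof}

\subsection{Moving two cycles}

\begin{proof}[Proof of Theorem~I]
We may assume $c,c'\le n$. We move $\beta$ first, using Proposition~\ref{prop:integral} if
$e<6c'+8$ and Proposition~\ref{prop:rational} otherwise. This gives
$\mu(c')\beta=\sum b_j[Y_j]$, where $Y_j$ is holonomic outside a closed set $\Sigma_j$. In
the second case $\Sigma_j$ is empty. In the first,
\[
\dim\Sigma_j\le n-7c'-8=c+e-(6c'+8)<c\quad.
\]
Let $\cS$ consist of the strata of each $Y_j$ in $V\smallsetminus\Sigma_j$, together with
the pieces of a partition of each $\Sigma_j$ into nonsingular locally closed subvarieties.
Since $\dim Y_j=c+e$, all members of $\cS$ have dimension $<7c+8$ when $e<6c+8$. So
Proposition~\ref{prop:integral} in this case, and Proposition~\ref{prop:rational}
otherwise, give $\mu(c)\alpha=\sum a_i[X_i]$ with each $X_i$ transversal to all members
of $\cS$.

By Remark~\ref{rem:basic}~(iv), $X_i$ misses $\Sigma_j$. Thus every $p\in X_i\cap Y_j$
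lies on a stratum $S$ of $Y_j$, and $T_pS=\Theta_{Y_j}(p)$ by Remark~\ref{rem:basic}~(i).
Hence $\Theta_{X_i}(p)+\Theta_{Y_j}(p)=T_pV$, and Corollary~\ref{cor:crit} shows that
$X_i$ and $Y_j$ are splayed.
\end{proof}


\section{Proof of Theorem~II}

We may assume $X\ne V$. A nonsingular divisor $H$ is holonomic, with $\Theta_H(p)=T_pH$
for $p\in H$.

Suppose that $X$ is holonomic. By Bertini's theorem, the general member of a
base-point-free linear system is nonsingular and meets the finitely many strata of $X$
transversally. If $G$ acts transitively and $Y\ne V$ is holonomic, then by Kleiman's
theorem (\cite{Kle74}) the strata of a general translate $gY$ meet those of $X$
transversally. In view of Remark~\ref{rem:basic}~(i) and Corollary~\ref{cor:crit}, this
proves that (a) implies (b) and~(d). Clearly (b) implies (c). So does (d), applied to a
nonsingular divisor in $|\cA^{\otimes2}|$.

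It remains to prove that (c) implies (a). For this we use the following positivity theorem.

\begin{theorem}[Fulton--Lazarsfeld \cite{FL}; {\cite[\S8.2]{Laz}}]\label{thm:FL}
Let $\cE$ be an ample vector bundle of rank $r$ on a projective variety, and let $C$ be an
irreducible closed cone of dimension $r$ in its total space. Then the intersection number
of $C$ with the zero section is positive.
\end{theorem}

All sections of a vector bundle induce the same Gysin map, so such a cone meets
{\em every\/} section.

Let $\cL=\cA^{\otimes d}$, and consider its bundle of first-order jets:
\[
0\to T^*V\otimes\cL\to J^1\cL\to\cL\to0\quad.
\]
On projective space, taking partial derivatives identifies $J^1\cO(d)$ with a direct sum
of copies of $\cO(d-1)$. Hence $J^1\cL$ is a quotient of a direct sum of copies of
$\cA^{\otimes(d-1)}$. As $d\ge2$, it is ample. Its rank is $n+1$.

Let $\Lambda\subseteq T^*V\otimes\cL$ be the set of pairs $(p,\xi)$ such that $\xi$
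annihilates $\Theta_X(p)$. It is closed, being defined by pairing with local generators
of $\Theta_X$. Assume that $X$ is not holonomic. Then for some $k$ there is a locally
closed subvariety $S$ of dimension $k+1$ along which $\dim\Theta_X(p)=k$. Over $S$, the
set $\Lambda$ is a vector bundle of rank $n-k$. The closure of this bundle is an
irreducible cone $C\subseteq\Lambda\subseteq J^1\cL$ of dimension $n+1$.

Now let $H\in|\cL|$ be nonsingular, defined by a section $s$. By Theorem~\ref{thm:FL}, the
$1$-jet of $s$ lies in $C$ at some point $p$. That is, $p\in H$ and $ds$ annihilates
$\Theta_X(p)$. Thus
\[
\Theta_X(p)+\Theta_H(p)=T_pH\ne T_pV\quad.
\]
In particular $p\in X$, and $X$ and $H$ are not splayed by Corollary~\ref{cor:crit}. This
concludes the proof of Theorem~II.


\section{Proof of Theorem~III}

Hypersurfaces cutting out a nonsingular subvariety of codimension~$2$ give a configuration
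of lines in its conormal bundle. We first show that a Chern class can force this
configuration to have moduli.

Let $\cF$ be a vector bundle of rank~$2$ on a nonsingular surface $Z$ with function
field~$K$. Let $\sigma_i:\cL_i\to\cF$ be finitely many nonzero maps from line bundles, whose
images generate $\cF$. Each $\sigma_i$ spans a line in the generic fiber of $\cF$. Any
four distinct lines among these have a cross-ratio in $K$.

\begin{lemma}\label{lem:cross}
If all these cross-ratios are constant, then $c_2(\cF)$ is an integer combination of
products of divisor classes.
\end{lemma}

\begin{proof}
By the hypothesis, we can identify the generic fiber with $K^2$ so that the line of
$\sigma_i$ is spanned by a vector $v_i\in\Cbb^2$. (This is automatic if there are at most
three distinct lines.) Then
\[
\cF=\sum_i\cO(-A_i)\,v_i\subseteq K^2
\]
for certain divisors $A_i$. Tensoring by a line bundle does not affect the conclusion, so
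we may assume that the $A_i$ are effective. Write $A_i=\sum_{\rho=1}^ra_{i\rho}C_\rho$,
with $C_\rho$ distinct prime divisors.

Let $R=\Cbb[t_1,\dots,t_r]$, graded by $\Zbb^r$, and let $M\subseteq R^2$ be the graded
submodule generated by the elements $t^{a_i}v_i$. Choose a finite graded free resolution
of $M$. Replace $R(-a)$ by $\cO(-\sum a_\rho C_\rho)$, and $t_\rho$ by the canonical
section of $\cO(C_\rho)$. This gives a complex of direct sums of line bundles on $Z$,
mapping onto $\cF$. We claim that it is a resolution of $\cF$; the lemma then follows from
the Whitney formula.

At a point $p\in Z$, two of the $\sigma_i$, say $\sigma_1$ and $\sigma_2$, give a basis
of $\cF$. Write $v_i=\lambda_{i1}v_1+\lambda_{i2}v_2$. If $\lambda_{ij}\ne0$, then
$a_{i\rho}\ge a_{j\rho}$ for every $C_\rho$ through $p$. Let $R'$ be obtained from $R$ by
inverting the $t_\rho$ with $p\notin C_\rho$. The inequalities show that $M\otimes_RR'$ is
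free with basis $t^{a_1}v_1$, $t^{a_2}v_2$. So the resolution of $M$ splits over $R'$. It
therefore stays exact under the map $R'\to\cO_{Z,p}$ sending $t_\rho$ to a local equation
of $C_\rho$, and this base change takes $M\otimes_RR'$ to $\cF_p$.
\end{proof}

Now let $Z\subseteq\Pbb^3$ be a very general quartic surface. By the Noether--Lefschetz
theorem its Picard group is generated by $\cO(1)$. This has two consequences:
\begin{itemize}
\item the intersection number of any two divisors on $Z$ is divisible by $4$;
\item $TZ$ is not a direct sum of line bundles, since it has $c_1=0$ and $c_2=24$, while
$c_2(\cO(a)\oplus\cO(-a))=-4a^2$.
\end{itemize}
Fix a point $o\in Z$. Since $H^2(Z,\cO(1))=0$, Serre's construction gives an extension
\[
0\to\cO\to\cE\to\cI_o(-1)\to0
\]
with $\cE$ locally free. It has $c_2(\cE)=1$. Consider the bundles of lines
\[
V=\Pbb(\cE\oplus\cE\oplus\cO)\quad,\quad X=\Pbb(\cE\oplus0\oplus\cO)\quad,\quad
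Y=\Pbb(0\oplus\cE\oplus\cO)\quad.
\]
The fourfolds $X$ and $Y$ meet transversally along the section $\Pbb(\cO)$, which we
identify with $Z$. Both of their conormal bundles restrict to $\cE^\vee$ on $Z$.

Assume that $X$ and $Y$ are strongly splayed, with hypersurfaces $D'_i$, $D''_j$. The
inclusions $\cO(-D'_i)\subseteq\cI_X$ induce maps $\cO(-D'_i)|_Z\to\cE^\vee$ whose images
generate $\cE^\vee$. Discard those which are zero. Since $c_2(\cE^\vee)=1$ is not
divisible by~$4$, Lemma~\ref{lem:cross} shows that four of them have a nonconstant
cross-ratio $\varphi'\in K$. In the same way, the $D''_j$ give a nonconstant cross-ratio
$\varphi''\in K$.

Near any point of $Z$ there is an analytic splitting $V\cong V'\times V''$ such that the
$D'_i$ are pulled back from $V'$ and the $D''_j$ from $V''$. Accordingly,
\[
X\cong X'\times V''\quad,\quad Y\cong V'\times Y''\quad,\quad Z\cong X'\times Y''\quad,
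\]
with $X'$, $Y''$ nonsingular. The conormal bundle of $X$, and the lines determined in it by
the $D'_i$, are pulled back from $X'$. So $\varphi'$ is a meromorphic function of the
factor $X'$ alone, and likewise $\varphi''$ is a function of $Y''$ alone. Neither function
is constant on an open set, so $X'$ and $Y''$ are both curves.

The local splitting of $Z$ thus decomposes $TZ$ into two line subbundles. On a dense open
set they are the kernels of $d\varphi'$ and $d\varphi''$. Hence they do not depend on the
splitting, and they glue to a global decomposition of $TZ$ as a direct sum of line
bundles. We have seen that there is none. So $X$ and $Y$ are not strongly splayed, and
Theorem~III is proved.


\end{document}
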